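\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\kap}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\lan}{\langle}
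\newcommand{\ran}{\rangle}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Selection principle for trimmed BRW]{Selection principle and long-time behavior\\ for trimmed branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the trimmed branching random walk, $N$ particles move and branch on $(\eps\Z)^d$, and every birth is compensated by a death at the most populated site. The hydrodynamic limit is the free obstacle problem $\pl_tu=\calL^*u+u-\beta$, where $\beta$ removes mass at unit rate from the maximizers of $u$. This equation can have a continuum of stationary solutions. We prove a strong selection principle in every dimension: for radial drifts with radially nondecreasing divergence, critical ones included, the empirical measure under the invariant law converges to the stationary solution with the highest peak. We characterize the domain of attraction of this solution, and show that when the inward drift at infinity is less than $2$, the mass spreads uniformly over a linearly growing ball. Radial symmetry alone is not enough, as we construct time-periodic solutions. We also answer the three problems posed by Atar, Mytnik and Wolansky. Well-posedness and convergence hold for every bounded measurable drift; Lipschitz drifts always produce flat tops; and for $\alpha$-H\"older drifts the set of maximizers has dimension at least $d-1+\alpha$, which is sharp.
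\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}

The trimmed branching random walk of Atar, Mytnik and Wolansky \cite{AMW} is a population of $N$ particles that move on a grid and branch at rate $1$, each birth being compensated by a death at the most populated site. On bounded time intervals its density is governed by a free obstacle problem. This equation can have a continuum of stationary solutions, while the particle system has at most one invariant law. Our main aim is to determine which stationary solution the particles select, and what happens when there is none.

Let $\calS_\eps=(\eps\Z)^d$ and $(k_1,\ldots,k_{2d})=(e_1,\ldots,e_d,-e_1,\ldots,-e_d)$. A particle at $x$ jumps to $x+\eps k_i$ at rate $r_{\eps,i}(x)=\eps^{-2}+\eps^{-1}q_{\eps,i}(x)$. Write $\calL_\eps$ for the generator of this walk, $\calL^*_\eps$ for its adjoint, and $b_\eps=\sum_iq_{\eps,i}k_i$. The grid carries $\eps^d$ times counting measure. When grid functions are compared with functions on $\R^d$, they are extended to be constant on the cubes of side $\eps$ centered at the grid points. On both spaces, $|\cdot|_p$ is the $L^p$ norm and densities are identified with measures. The ball $\{|x|<r\}$ is denoted by $\calB_r$, and Lebesgue measure by $|\cdot|$.

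\begin{assumption}[Drift]\label{a1}
The vector field $b:\R^d\to\R^d$ is bounded and measurable, the $q_{\eps,i}$ are uniformly bounded, and $b_\eps\to b$ weakly-$*$ in $L^\iy$ as $\eps\to0$.
\end{assumption}

Such rates exist for every bounded measurable $b$ (Appendix \ref{app}). We take $\eps$ so small that they are positive. The empirical measure $\xi^{\eps,N}_t$ is the Markov chain with transitions
\[
\xi\to\xi+\tfrac1N(\del_{x+\eps k_i}-\del_x)\ \text{ at rate }Nr_{\eps,i}(x)\xi(\{x\}),\qquad
\xi\to\xi+\tfrac1N(\del_x-\del_{\sigma(\xi)})\ \text{ at rate }N\xi(\{x\}).
\]
Here $\sigma(\xi)$ is the most populated site, with ties broken by a fixed total order. Let $\calM_1$ be the space of probability measures on $\R^d$, with the L\'evy--Prohorov metric $d_{LP}$. Let $\calM^{(1)}$ be the space of measures $\beta_t(dx)dt$ with $\beta_t\in\calM_1$, with the topology of weak convergence on bounded time intervals. The removal measure is $\beta^{\eps,N}=\del_{\sigma(\xi^{\eps,N}_t)}(dx)dt$.

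Put $\calL f=\Delta f+b\cdot\nabla f$ and $\calL^*f=\Delta f-\nabla\cdot(bf)$. For a function $u(x,t)$ write $u(t)=u(\cdot,t)$, and define its \emph{height} and its \emph{argmax set} by
\[
h(t)=|u(t)|_\iy,\qquad K_t=\{x:u(x,t)=h(t)\}.
\]
The free obstacle problem is
\begin{equation}\label{pde}
\pl_tu=\calL^*u+u-\beta,\qquad \beta_t(K_t)=1\ \text{ for a.e.\ }t,\qquad u(0)=\mu.
\end{equation}

\begin{definition}[Solution to \eqref{pde}]
Let $\mu\in\calM_1$. A solution is a pair $(u,\beta)$ in which $u$ is continuous on $\R^d\times(0,\iy)$ and bounded on $\R^d\times[s,t]$ for $0<s<t$, each $u(t)$ is a probability density, $\beta\in\calM^{(1)}$, $\beta_t(K_t)=1$ for a.e.\ $t$, and
\[
\lan\ph,u(t)\ran=\lan\ph,\mu\ran+\int_0^t\big(\lan\calL\ph+\ph,u(s)\ran-\lan\ph,\beta_s\ran\big)ds,\qquad\ph\in C_c^\iy(\R^d),\ t>0.
\]
\end{definition}

The study of long times requires a flow on all of $\calM_1$. The first theorem provides it, and answers Problems 1.8 and 1.10 of \cite{AMW}.

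\begin{theorem}\label{th1}
Let Assumption \ref{a1} hold.

(a) For every $\mu\in\calM_1$, \eqref{pde} has a unique solution. It satisfies $u\in C((0,\iy),C_0\cap L^1)$ and $h(t)\le C(t\wedge1)^{-d/2}$, with $C$ independent of $\mu$. If $\mu\in L^2$ then $u\in L^2_{\rm loc}([0,\iy),H^1)$. The solutions $u,v$ started from $\mu,\nu$ satisfy $|u(t)-v(t)|_1\le e^t\|\mu-\nu\|$, where $\|\cdot\|$ is the total variation norm.

(b) Suppose $\xi^{\eps,N}_0\to\mu^\eps$ in probability as $N\to\iy$, and $\mu^\eps\to\mu$ as $\eps\to0$. Then $(\xi^{\eps,N},\beta^{\eps,N})\to(u,\beta)$ in probability in $D(\R_+,\calM_1)\times\calM^{(1)}$, as $N\to\iy$ followed by $\eps\to0$.
\end{theorem}

We turn to long times. Let $s_d$ be the area of the unit sphere, with $s_1=2$.

\begin{assumption}[Radial drift]\label{a2}
One has $b(x)=-a(|x|)x/|x|$, where $a\ge0$ is bounded and $F(r):=s_dr^{d-1}a(r)$, $r>0$, is a concave function of $|\calB_r|$.
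\end{assumption}

This says that $-\nabla\cdot b$ is nonnegative and radially nonincreasing, an atom at the origin being allowed when $d=1$. It covers $b=0$, $b=-ax/|x|$ with constant $a$, and both examples of \cite{AMW}. No symmetry is required of the initial condition or of the rates.

For $M>0$ let $\rho(M)=\inf\{r>0:|\calB_r|+F(r)\ge M\}$. Let $\phi_M$ be the continuous radial function that equals $1$ for $r\le\rho(M)$ and solves the linear ODE
\begin{equation}\label{ode}
s_dr^{d-1}(\phi_M'+a\phi_M)=Z(r):=M-\int_{\calB_r}\phi_M\,dx,\qquad r>\rho(M).
\end{equation}
Define
\[
M_*=\inf\{M>0:\phi_M>0\text{ on }\R^d\},\qquad\inf\emptyset=\iy.
\]
Let $X$ solve $dX=b(X)dt+\sqrt2\,dW$, and let $\tau_\rho$ be its entrance time into $\calB_\rho$.

\begin{theorem}[Long-time behavior]\label{th2}
Let Assumption \ref{a2} hold.

(a) One has $M_*>0$ and
\[
\lim_{t\to\iy}\ \sup_{\mu\in\calM_1}h(t)=1/M_*.
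\]
A stationary solution exists if and only if $M_*<\iy$, and then $\phi_M/M$ is one for every $M\ge M_*$. Moreover, $M_*<\iy$ if $a(r)\ge2+(d-1)/r$ for all large $r$, and $M_*=\iy$ if $\limsup_{r\to\iy}a(r)<2$.

(b) Suppose $M_*<\iy$. Let $u_*=\phi_{M_*}/M_*$, let $\beta_*$ be its removal measure, and let $\rho_*=\rho(M_*)$. If
\begin{equation}\label{light}
\lim_{t\to\iy}e^t\,\PP_\mu(\tau_\rho>t)=0\qquad\text{for every }\rho>\rho_*,
\end{equation}
then $u(t)\to u_*$ in $L^1$ and uniformly. For $\mu$ with a density in $C_0$, condition \eqref{light} is also necessary. It holds if $\mu$ has compact support, if $\mu\le Cu_*$, or if $\liminf_{r\to\iy}a(r)>2$ and $\int e^{|x|}d\mu<\iy$.

(c) Suppose $a(r)\to a_\iy<2$ as $r\to\iy$, and $\int e^{|x|}d\mu<\iy$. Then, as $t\to\iy$, the density $x\mapsto t^du(tx,t)$ converges in $L^1$ to the uniform density on $\calB_{2-a_\iy}$.
\end{theorem}

For the particle system we need the discretization to respect the confinement. Away from criticality this is a mild requirement, condition (i) below. Condition (ii) is meant for critical drifts, where arbitrarily small changes of the drift can destroy all stationary solutions.

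\begin{assumption}[Confinement]\label{a3}
There are $R,c>0$ such that one of the following holds for all small $\eps$.

(i) $b_\eps(x)\cdot x\le-(2+c)|x|$ on $\calS_\eps\setminus\calB_R$.

(ii) $M_*<\iy$, and there is $y_\eps:\calS_\eps\to\R$ with $cu_*\le y_\eps\le c^{-1}u_*$ and $\calL^*_\eps y_\eps+y_\eps\le0$ on $\calS_\eps\setminus\calB_R$.
\end{assumption}

Appendix \ref{app} shows that the natural choice $q_{\eps,i}=\frac12k_i\cdot b$ satisfies this assumption when $\liminf a>2$, and also in the two critical examples of \cite{AMW}. It further shows that suitable rates exist whenever $M_*<\iy$. We can now state the main theorem.

\begin{theorem}[Selection principle]\label{th3}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a3} hold. Then $M_*<\iy$, and for all small $\eps$ and all $N$ the chain $\xi^{\eps,N}$ is positive recurrent. If $\xi^{\eps,N}_\iy$ has its invariant law, then
\[
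\lim_{\eps\to0}\limsup_{N\to\iy}\E\,d_{LP}(\xi^{\eps,N}_\iy,u_*)=0.
\]
In the same limit, the law of the most populated site $\sigma(\xi^{\eps,N}_\iy)$ converges to $\beta_*$.
\end{theorem}

Thus, although the selection rule acts against crowding, the particles choose the stationary solution with the highest peak. Convergence to equilibrium does require structure beyond symmetry and confinement.

\begin{theorem}[Oscillations]\label{th4}
Let $d=1$. There is an odd, piecewise constant drift, equal to $-\frac52\operatorname{sign}(x)$ for large $|x|$, for which \eqref{pde} has a time-periodic solution with nonconstant height and $u(x,t)\le Ce^{-2|x|}$.
\end{theorem}

The last theorem answers Problem 1.9 of \cite{AMW}, on flat and sharp tops. It assumes no symmetry.

\begin{theorem}[Argmax sets]\label{th5}
Let $b$ be bounded and measurable, and let $t_1>0$. Then $|\pl_tu|\le C$ for $t\ge t_1$, and the following hold, with $C$ depending only on $b$ and $t_1$.

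(a) If $\nabla\cdot b\ge-m$ for a nonnegative Radon measure $m$, then $\beta_t\le C(dx+m)$ for a.e.\ $t\ge t_1$, and $|K_t|+m(K_t)\ge1/C$ for every $t\ge t_1$. In particular, if $m$ is absolutely continuous then so is $\beta$, and $|K_t|>0$ for every $t>0$. If $b$ is Lipschitz then
\[
\beta_t(dx)=\big(h(t)-\dot h(t)-h(t)\nabla\cdot b(x)\big)1_{K_t}(x)\,dx\qquad\text{for a.e.\ }t.
\]

(b) Let $b$ be $\alpha$-H\"older, $0\le\alpha<1$, where $\alpha=0$ imposes no condition. Then $\beta_t(x+\calB_r)\le Cr^{d-1+\alpha}$ for a.e.\ $t\ge t_1$ and all $x$ and $r\le1$, and $K_t$ has Hausdorff dimension at least $d-1+\alpha$ for every $t>0$. For each $d$ and $\alpha$, there is such a drift with a stationary solution whose argmax set has dimension exactly $d-1+\alpha$.
\end{theorem}

\subsection{Related work}

In \cite{AMW}, well-posedness and the hydrodynamic limit were proved for drifts with Lipschitz gradient and uniformly continuous initial densities. We use the limit $N\to\iy$ at fixed $\eps$ from that paper, and its mollification argument for uniqueness is the model for Lemma \ref{lem:energy}. Atar, Mytnik and Schickentanz \cite{AMS} obtained well-posedness for bounded measurable drifts when $d=1$ and the initial density is in $C_0$, together with the hydrodynamic limit of a Brownian version of the model. They also showed that every compactly supported probability measure on $\R$ is the removal measure of a stationary solution for some drift. Our sharpness example in Theorem \ref{th5}(b) adapts their idea of solving for the drift. The theorems of these two papers concern bounded time intervals and particular stationary solutions.

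The question of which macroscopic steady state a finite population selects is central to the theory of branching with selection \cite{BD}. Strong selection principles were proved by Asselah, Ferrari, Groisman and Jonckheere \cite{AFGJ} and Tough \cite{Tough} for Fleming--Viot systems, and by Berestycki and Tough \cite{BT} for the $N$-particle branching Brownian motion; see \cite{BPT} for the long-time behavior of the corresponding free boundary problem. These models are one-dimensional. For Brownian bees, convergence of the invariant laws is known in every dimension \cite{BBNP}, but there the steady state is unique. A critical drift for one-dimensional Brownian bees is studied in \cite{Mercer}. We follow the usual scheme of showing that limits of invariant laws are invariant under the macroscopic flow. The work lies in identifying these limits when the place of removal is dictated by the density and not by position.

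Our tool for this is comparison of concentration by Schwarz symmetrization. It is classical for parabolic equations \cite{ALT}, and has been used for equations with drift in \cite{KY,KNRY}. The compactly supported barriers are in the tradition of \cite{AW}. The sign condition behind the $L^1$ estimate is an instance of complete accretivity \cite{BC}, and Theorem \ref{th5}(a) is an inequality of Lewy--Stampacchia type \cite{LS}.

\subsection{Sketch of the proof}

Theorem \ref{th1} is proved in Sections \ref{sec2} and \ref{sec3} by compactness and uniqueness. A maximum principle shows that trimming cannot spoil the spatial regularity produced by the heat kernel, whatever the drift.

The key step, in Section \ref{sec4}, is to bound the unknown height. We follow the quantities $I_k(u)=\int\min(u,k)\,dx$. If $k<h(t)$, trimming takes place above level $k$ and does not affect $I_k$ to first order. If $k\ge h(t)$, then $I_k=1$ is as large as it can be. Hence $\beta$ drops out of lower bounds on $I_k$, and a rearrangement inequality compares every solution with radial subsolutions of the \emph{linear} equation. These subsolutions grow until they have unit mass, and from then on their height bounds $h$. This gives $\limsup h\le1/M_*$ uniformly over all initial conditions.

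Once the height is bounded, $u$ can exceed $u_*$ only through mass that has long avoided the top of $u_*$. Section \ref{sec5} estimates this mass by a quantity that is linear in the initial condition. For the particle system it is therefore enough to control the mean of the invariant law, and this mean satisfies a linear inequality. Theorems \ref{th4} and \ref{th5} are proved in Sections \ref{sec6} and \ref{sec7}.

\subsection{Examples and open problems}

Differentiating \eqref{ode} gives
\begin{equation}\label{Zeq}
Z''+\Big(a-\frac{d-1}r\Big)Z'+Z=0,\qquad r>\rho(M).
\end{equation}
The proof of Lemma \ref{lem:prof} shows that $\phi_M$ is positive if and only if $Z$ is.

\begin{example}[A flat top is selected]\label{ex1}
Let $d=1$ and $b(x)=-2\tanh x$. By \eqref{Zeq}, $Z(r)\cosh r$ is affine. Its slope is $4\tanh\rho\sinh\rho-2\cosh\rho$, where $\rho=\rho(M)$, and this is nonnegative exactly when $\sinh\rho\ge1$. So there is a stationary solution with flat top $[-\rho,\rho]$ for every $\rho\ge\rho_*=\log(1+\sqrt2)$. The selected one is the solution in \cite[Example 1.6]{AMW}, with tails of order $e^{-|x|}$. The others have tails of order $|x|e^{-|x|}$.
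\end{example}

\begin{example}[A sharp top is selected]\label{ex2}
Let $d=1$ and $b(x)=-a\operatorname{sign}(x)$. For $a\ge2$,
\[
u_*(x)=\tfrac\la2e^{-\la|x|},\qquad\la=\tfrac12\big(a+\sqrt{a^2-4}\big),\qquad\beta_*=\del_0.
\]
None of the other flat or sharp top solutions in \cite[Example 1.7]{AMW} is selected. In particular, for $a=2$ the particles choose $\frac12e^{-|x|}$ and not $\frac14(1+|x|)e^{-|x|}$. For $0\le a<2$ the mass spreads at speed $2-a$.
\end{example}

Our results leave the following questions open.

\begin{problem}
Does the selection principle hold when $-b$ is the gradient of a convex function that is not radial?
\end{problem}

\begin{problem}
What are the limits of the invariant laws for the drift of Theorem \ref{th4}?
\end{problem}

\section{From particle system to PDE}\label{sec2}

In this section we show that the particle system has subsequential limits that solve \eqref{pde}. Assumption \ref{a1} is in force, and the constants $C$ do not depend on $\eps$ or on the initial condition.

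We rely on \cite[Lemma 2.2 and Proposition 2.6]{AMW}. There $\eps$ is fixed, and the only property of the rates that is used is their boundedness. These results say the following. For every probability measure $\mu^\eps$ on $\calS_\eps$ there is a unique pair $(U,\Lambda)$ of families of probability densities on $\calS_\eps$ such that $U(0)=\mu^\eps$ and
\begin{equation}\label{grid}
\dot U=\calL^*_\eps U+U-\Lambda,\qquad\Lambda(t)\text{ is supported on the maximizers of }U(t),\qquad\text{for a.e.\ }t.
\end{equation}
Moreover, if $\xi^{\eps,N}_0\to\mu^\eps$ in probability as $N\to\iy$, then $(\xi^{\eps,N},\beta^{\eps,N})\to(U,\Lambda)$ in probability in $D(\R_+,\calM_1)\times\calM^{(1)}$.

Let $D_if(x)=\eps^{-1}(f(x-\eps k_i)-f(x))$, let $D_i^*$ be its adjoint, and let $|\nabla f|_2^2=\sum_{i\le d}|D_if|_2^2$. With $\Delta_\eps$ the discrete Laplacian,
\[
\calL^*_\eps f=\Delta_\eps f+\sum_{i\le2d}D_i(q_if),\qquad q_i=q_{\eps,i}.
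\]
The heat kernel $G_t$ of $\Delta_\eps$ obeys the standard bounds $|G_t|_\iy\le Ct^{-d/2}$ and $|D_iG_t|_1\le Ct^{-1/2}$. By the semigroup property, also $|D_iG_t|_\iy\le Ct^{-(d+1)/2}$ and $|D_iD_jG_t|_1\le Ct^{-1}$.

\begin{lemma}\label{lem:grid}
(a) If $f(t)$ are probability densities on $\calS_\eps$ with $\dot f\le\calL^*_\eps f+f$, then $|f(t)|_\iy\le C(t\wedge1)^{-d/2}$ and $|f(t)|_\iy\le C(1+|f(0)|_\iy)$.

(b) For $\alpha\in(0,1)$ and $t_1>0$ there is $C$ such that, for $t\ge t_1$ and $x,y\in\calS_\eps$,
\[
|U(x,t)-U(y,t)|\le C|x-y|^\alpha,\qquad\int_t^{t+1}|\dot U(s)|_2^2\,ds\le C.
\]
\end{lemma}

\begin{proof}
(a) We have $f\le g$, where $\dot g=\calL^*_\eps g+g$ and $g(0)=f(0)$. Now $|g(t)|_1=e^t$ and
\[
g(t)=G_t*f(0)+\int_0^t\Big(G_{t-s}*g(s)+\sum_iD_iG_{t-s}*(q_ig(s))\Big)ds.
\]
Use the $L^1$ norm of $g(s)$ for $s<t/2$ and its sup norm for $s>t/2$. For $t\le1$ this gives
\[
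t^{d/2}|g(t)|_\iy\le C+Ct^{1/2}\sup_{s\le t}s^{d/2}|g(s)|_\iy.
\]
Similarly, $|g(t)|_\iy\le|f(0)|_\iy+Ct^{1/2}\sup_{s\le t}|g(s)|_\iy$. The suprema are finite since $\eps>0$, so both claims hold up to a time $t_0>0$ independent of $\eps$. For $t>t_0$, restart at time $t-t_0$.

(b) Let $\theta=(t_1\wedge1)/2$ and shift time so that $[t-\theta,t]$ becomes $[0,\theta]$. On this interval $U\le C$. Write $sU(s)=g(s)-z(s)$, where $g(0)=z(0)=0$ and
\[
\dot g=\Delta_\eps g+\sum_iD_i(sq_iU)+(1+s)U,\qquad\dot z=\Delta_\eps z+s\Lambda.
\]
Fix $y\in\calS_\eps$. By the kernel bounds,
\[
\om:=\sup_{x,\,s\le\theta}|g(x+y,s)-g(x,s)|\le C\int_0^\theta r^{-1/2}\min(1,|y|r^{-1/2})\,dr\le C|y|^\alpha.
\]
Let $Y(x,s)=z(x,s)-z(x+y,s)-\om$, so that $\dot Y\le\Delta_\eps Y+s\Lambda$. If $\Lambda(x,s)>0$, then $U(x,s)\ge U(x+y,s)$, and hence $Y(x,s)\le0$. Thus $Y^+$ is a bounded subsolution of the discrete heat equation that vanishes at time $0$, and so $Y\le0$. Using both $y$ and $-y$ we get $\theta|U(x+y,\theta)-U(x,\theta)|\le2\om$, which is the first bound.

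For the second, work on $J=[t-\theta,t+2]$, where $|U|_2$ and $H:=|U|_\iy$ are bounded. Multiplying \eqref{grid} by $U$ gives $\frac d{ds}|U|_2^2+|\nabla U|_2^2\le C$, so $\int_J|\nabla U|_2^2\le C$. The function $H$ is Lipschitz. For a.e.\ $s$ we have $\dot U(x,s)=\dot H(s)$ at every maximizer $x$, whence $\lan\Lambda,\dot U\ran=\dot H$. Multiplying \eqref{grid} by $\dot U$ therefore gives
\[
|\dot U|_2^2+\frac d{ds}\Big(\tfrac12|\nabla U|_2^2-\sum_i\lan q_iU,D_i^*U\ran+H\Big)=\lan U,\dot U\ran-\sum_i\lan q_i\dot U,D_i^*U\ran.
\]
The right side is at most $\frac12|\dot U|_2^2+C(1+|\nabla U|_2^2)$, and the bracket is at most $C(1+|\nabla U|_2^2)$ in absolute value. Integrate against a smooth cutoff supported in $J$ and equal to $1$ on $[t,t+1]$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\eps_n\to0$ and $\mu^{\eps_n}\to\mu$ in $\calM_1$. Along a subsequence, the solutions of \eqref{grid} converge in $C(\R_+,\calM_1)\times\calM^{(1)}$ to a solution $(u,\beta)$ of \eqref{pde}. It belongs to $C((0,\iy),C_0\cap L^1)$ and obeys the bounds of Lemma \ref{lem:grid}.
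\end{proposition}

\begin{proof}
For $\ph\in C^3_b$ we have $\calL_\eps\ph=\Delta\ph+b_\eps\cdot\nabla\ph+O(\eps)$. Hence $t\mapsto\lan\ph,U(t)\ran$ is Lipschitz, uniformly in $\eps$. Take $\ph$ equal to $0$ on $\calB_R$ and $1$ off $\calB_{2R}$, with $0\le\ph\le1$ and $|\calL_\eps\ph|\le C/R$. By Gronwall's lemma,
\[
\lan\ph,U(t)\ran+\int_0^t\lan\ph,\Lambda(s)\ran ds\le e^t\big(\mu^\eps(\calB_R^c)+Ct/R\big).
\]
These two facts give a convergent subsequence; call its limit $(u,\beta)$.

For $t$ in a compact subset of $(0,\iy)$, the densities $U(t)$ are uniformly bounded, uniformly H\"older on the grid, and tight. In particular they are uniformly small at infinity. Weak convergence therefore improves to convergence in $L^1\cap L^\iy$, locally uniformly in $t>0$, and $u\in C((0,\iy),C_0\cap L^1)$. The bounds of Lemma \ref{lem:grid} pass to the limit.

Since $U(t)\to u(t)$ in $L^1$ and $b_\eps\to b$ weakly-$*$, we have $\lan\calL_\eps\ph,U(t)\ran\to\lan\calL\ph,u(t)\ran$ boundedly for $\ph\in C_c^\iy$. This gives the weak equation. Finally, for $0<s<t$ the identity $\int_s^t\lan|U|_\iy-U,\Lambda\ran=0$ passes to the limit by uniform convergence. Hence $\beta_t(K_t)=1$ for a.e.\ $t$.
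\end{proof}

\section{PDE uniqueness}\label{sec3}

We first record some linear facts. Since $b$ is bounded, $X$ exists and is unique in law by Girsanov's theorem. Its transition density is at most $Ct^{-d/2}e^{-|x-y|^2/(Ct)}$ on bounded time intervals \cite{Aronson}. For a finite measure $\nu$ let $P^*_t\nu=\PP_\nu(X_t\in\cdot)$ and $S_t=e^tP_t^*$. Given an open ball $O$ and $n\ge0$, let
\[
S^n_t\nu=e^t\,\E_\nu\big[e^{-n\int_0^t1_O(X_s)ds};\,X_t\in\cdot\,\big].
\]
Suppose that $\pl_tw=\calL^*w+w+\nu_t$ weakly, where $w(t)$ and $\nu_t$ are signed measures whose total variations are locally bounded in $t$. Then
\begin{equation}\label{FK}
w(t)=S^n_tw(0)+\int_0^tS^n_{t-s}\big(\nu_s+n1_Ow(s)\big)ds.
\end{equation}
Indeed, by It\^o's formula the difference $y$ of the two sides solves $\pl_ty=\calL^*y+(1-n1_O)y$ with $y(0)=0$. Expressing $y$ through the Gaussian kernel gives $\|y(t)\|\le C\int_0^t(1+(t-s)^{-1/2})\|y(s)\|ds$, so $y=0$. Taking $n=0$, every solution of \eqref{pde} satisfies
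\begin{equation}\label{duh}
u(t)=S_{t-s}u(s)-\int_s^tS_{t-r}\beta_r\,dr\le S_{t-s}u(s),\qquad0\le s<t.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $(u,\beta)$ be a solution, let $(v,\gamma)$ be a solution or $(0,0)$, and put $w=u-v$. Then $w\in L^2_{\rm loc}((0,\iy),H^1)$. For convex $\Phi\in C^2(\R)$ with $\Phi(0)=\Phi'(0)=0$, and $0<s<t$,
\[
\int\Phi(w(t))+\frac12\int_s^t\!\!\int\Phi''(w)|\nabla w|^2\le\int\Phi(w(s))+\int_s^t\!\!\int\Big(\frac12|b|_\iy^2\Phi''(w)w^2+\Phi'(w)w\Big).
\]
\end{lemma}

\begin{proof}
Let a superscript $\del$ denote convolution in $x$ with a symmetric mollifier. Multiply the equation for $w^\del$ by $\Phi'(w^\del)$, integrate by parts and use Young's inequality:
\[
\frac d{dt}\int\Phi(w^\del)+\frac12\int\Phi''(w^\del)|\nabla w^\del|^2\le\int\Big(\frac12\Phi''(w^\del)|(bw)^\del|^2+\Phi'(w^\del)w^\del\Big)-\lan\Phi'(w^\del)^\del,\beta_t-\gamma_t\ran.
\]
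As $w$ is bounded and continuous, the last pairing converges boundedly to $\lan\Phi'(w),\beta_t-\gamma_t\ran$. This limit is nonnegative. That is clear if $v=0$. Otherwise, $w\ge|u(t)|_\iy-|v(t)|_\iy$ on the argmax set of $u(t)$, the reverse inequality holds on the argmax set of $v(t)$, $\Phi'$ is nondecreasing, and $\beta_t,\gamma_t$ have the same mass. The choice $\Phi(w)=w^2$ now shows that $w\in L^2_{\rm loc}((0,\iy),H^1)$, and then we can let $\del\to0$ for general $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Lemma \ref{lem:energy} with $\Phi(w)=\sqrt{w^2+\kap^2}-\kap$. Here $\Phi''(w)w^2$ is at most $|w|$ and tends to $0$ as $\kap\to0$. Letting $\kap\to0$ and using Gronwall's lemma, we get $|w(t)|_1\le e^{t-s}|w(s)|_1$. By \eqref{duh}, $|w(s)|_1\le e^s\|\mu-\nu\|+2(e^s-1)$. Letting $s\to0$ gives the $L^1$ estimate. Hence $u$ is unique, and the equation then determines $\beta$.

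Existence and the bound on $h$ come from Proposition \ref{prop:limit}. If $\mu\in L^2$, then $|u(s)|_2\le|S_s\mu|_2\le C|\mu|_2$ on bounded time intervals. Lemma \ref{lem:energy} with $v=0$ and $\Phi(w)=w^2$ then gives the $H^1$ claim. By uniqueness, the full sequence converges in Proposition \ref{prop:limit}, which proves (b).
\end{proof}

\section{Estimates on the height}\label{sec4}

In this section we prove parts (a) and (c) of Theorem \ref{th2}. Assumption \ref{a2} is in force, and $m=-\nabla\cdot b$. For nonnegative $f,g\in L^1$ set
\[
I_k(f)=\int\min(f,k)\,dx,\qquad\calE(f,g)=\sup_{k>0}\big(I_k(g)-I_k(f)\big)^+.
\]
We call a function \emph{rearranged} if it is nonnegative, radial and nonincreasing in $|x|$. The main step is the following comparison, in which $u$ need not be radial.

\begin{proposition}\label{prop:comp}
Let $u$ be a solution and $t_0>0$. Let $g\in C([t_0,\iy),L^1)$ be such that each $g(t)$ is rearranged, $|g(t)|_1\le1$, and $g(t+\del)\le S_\del g(t)$ for all $\del>0$. If $\calE(u(t_0),g(t_0))=0$, then $\calE(u(t),g(t))=0$ for all $t\ge t_0$. In particular, $h(t)\le|g(t)|_\iy$ whenever $|g(t)|_1=1$.
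\end{proposition}

We begin with its linear counterpart.

\begin{lemma}\label{lem:rearr}
If $f,g\in L^1$, $f\ge0$ and $g$ is rearranged, then $P_t^*g$ is rearranged and $\calE(P^*_tf,P^*_tg)\le\calE(f,g)$.
\end{lemma}

\begin{proof}
For a Borel set $A$ of finite measure, let $A^\#$ be the centered ball of the same measure. Let $f^\#$ be the symmetric decreasing rearrangement of $f$. Put $E=\calE(f,g)$ and consider the property
\begin{equation}\label{star}
\int_{A^c}f\ge\int_{(A^\#)^c}g-E\qquad\text{for all such }A.
\end{equation}
It holds for the given pair. Indeed, $\int_{A^c}f\ge I_k(f)-k|A|\ge I_k(g)-k|A|-E$, and we may take for $k$ the value of $g$ on $\pl A^\#$ (with a limit in $k$ in the degenerate cases). Conversely, for any nonnegative pair, \eqref{star} with $A=\{f>k\}$ gives $I_k(f)\ge I_k(g)-E$. So it suffices to show that $P_t^*$ preserves \eqref{star}. The first assertion then follows by taking $f=g$, since a radial function with $\int_Ag\le\int_{A^\#}g$ for all $A$ is rearranged.

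Convolution with a Gaussian kernel $G$ preserves \eqref{star}. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL},
\[
\int_{A^c}G*f\ge\int\psi f^\#,\qquad\psi=1-G*1_{A^\#}.
\]
We have $\psi=\int_0^11_{\{\psi>\la\}}d\la$, and each set $\{\psi>\la\}$ is the complement of a centered ball, possibly empty. The integral of $f^\#$ over the complement of a centered ball $B$ is $\inf_{|A|=|B|}\int_{A^c}f$. Hence \eqref{star} gives $\int\psi f^\#\ge\int\psi g-E=\int_{(A^\#)^c}G*g-E$.

Suppose now that $b$ is smooth with bounded derivatives, and let $\Theta_t$ be its flow. Since $m$ is rearranged,
\[
\frac d{dt}|\Theta_{-t}A|=\int_{\Theta_{-t}A}m\le\int_{(\Theta_{-t}A)^\#}m.
\]
The right side is a Lipschitz function of $|\Theta_{-t}A|$. Equality holds for centered balls, which the flow maps to centered balls. By comparison of ODEs, $(\Theta_{-t}A)^\#\subset\Theta_{-t}(A^\#)$. Therefore push-forward by $\Theta_t$ preserves \eqref{star}.

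Alternate the flow and the heat semigroup $n$ times, with time step $t/n$. As $n\to\iy$ the resulting measures converge weakly to $P_t^*f$ and $P_t^*g$. By the portmanteau theorem, \eqref{star} passes to the limit for open $A$, and by outer regularity for all $A$.

For general $b$, convolve it with a rearranged mollifier. The resulting drifts $b_n$ satisfy Assumption \ref{a2}, because a convolution of rearranged functions is rearranged. They converge to $b$ boundedly and a.e., so by Girsanov's theorem the laws of the diffusions converge in total variation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
The function $E(t)=\calE(u(t),g(t))$ is continuous, since $u$ and $g$ are continuous in $L^1$. Fix $t$ with $E(t)>0$. We claim that
\begin{equation}\label{dini}
E(t+\del)\le e^\del E(t)+o(\del),\qquad\del\downarrow0.
\end{equation}
Choose $k_0<h(t)$ with $I_{k_0}(u(t))>1-E(t)/2$. For small $\del$ and all $k\ge k_0$,
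\[
I_k(g(t+\del))-I_k(u(t+\del))\le1-I_{k_0}(u(t+\del))\le E(t).
\]

For $k<k_0$, let $A=\{u(t+\del)>k\}$. Since $u\in C((0,\iy),C_0)$ and $k_0<h(t)$, there is $r>0$ such that, for small $\del$, the set $A$ contains the $r$-neighborhood of $K_s$ for all $s\in[t,t+\del]$ and all $k<k_0$. The probability that $X$ moves a distance $r$ within time $\del$ tends to $0$, uniformly in the starting point. So by \eqref{duh}, uniformly in $k<k_0$,
\[
I_k(u(t+\del))=k|A|+\int_{A^c}S_\del u(t)-\int_t^{t+\del}(S_{t+\del-s}\beta_s)(A^c)\,ds\ge I_k(S_\del u(t))-o(\del).
\]
By Lemma \ref{lem:rearr} and the identity $\calE(cf,cg)=c\,\calE(f,g)$,
\[
I_k(S_\del u(t))\ge I_k(S_\del g(t))-e^\del E(t)\ge I_k(g(t+\del))-e^\del E(t).
\]
This proves \eqref{dini}. Thus $e^{-t}E(t)$ is nonincreasing on every interval on which it is positive. As $E(t_0)=0$, it vanishes identically. If $|g(t)|_1=1$ and $k=|g(t)|_\iy$, then $I_k(u(t))\ge1$, which means that $u(t)\le k$.
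\end{proof}

Next we study the profiles $\phi_M$. Let $R(M)\le\iy$ be the first zero of $\phi_M$.

\begin{lemma}\label{lem:prof}
(a) If $R(M)=\iy$, then $|\phi_M|_1=M$, $\phi_M'<0$ for $r>\rho(M)$, and $\phi_M/M$ is a stationary solution, with removal measure supported in $\{|x|\le\rho(M)\}$.

(b) If $R(M)<\iy$, there are $\la<1$ and a continuous, compactly supported, rearranged probability density $\phi$ with $|\phi|_\iy<1/M$ and $\calL^*\phi+\la\phi\ge0$.

(c) $M_*>0$, and $R(M_*)=\iy$ if $M_*<\iy$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(M)$, $R=R(M)$ and $p=s_dr^{d-1}\phi_M'$. By \eqref{ode}, $p+F\phi_M=Z$. If $\rho>0$ then $p(\rho)=0$. The case $\rho=0$ occurs only when $d=1$, and then $p(0)\le0$. The function $F$ is nondecreasing and locally Lipschitz, and
\[
p'+ap=-(F'+s_dr^{d-1})\phi_M<0\qquad\text{a.e.\ on }(\rho,R).
\]
Hence $p<0$ on $(\rho,R)$, and also at $R$ if $R<\iy$. The flux of $\nabla\phi_M-b\phi_M$ through $\pl\calB_r$ is $p+F\phi_M$. It follows that $\calL^*\phi_M+\phi_M$ is the radial measure that gives $\calB_r$ the mass $\min(M,|\calB_r|+F(r))$. This measure is nonnegative, has mass $M$, and is supported in $\{|x|\le\rho\}$.

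(a) It remains to show that $Z(\iy)=0$. Suppose $Z(r_0)<0$. Then, with $c>0$ changing from line to line, for $r\ge r_0$ we have
\[
p\le Z\le-c\int_{\calB_r}\phi_M\le-c|\calB_r|\phi_M(r).
\]
Thus $\phi_M'\le-cr\phi_M$, and $\phi_M$ has Gaussian decay. But also $\phi_M'\le-cr^{1-d}$, so $\phi_M(r)\ge c\int_r^\iy s^{1-d}ds$, a contradiction. Hence $Z\ge0$ and $\phi_M$ is integrable. Then $0\le Z\le F\phi_M$ shows that $Z$ is integrable in $r$, and so $Z(\iy)=0$.

(b) Here $Z(R)=p(R)<0$, that is, $\int_{\calB_R}\phi_M>M$. Replace $Z$ in \eqref{ode} by $M-|\calB_\rho|-\la\int_{\calB_r\setminus\calB_\rho}\phi$. For $\la<1$ close to $1$, the new solution still has a transversal first zero, and its integral up to this zero still exceeds $M$. It decreases up to the zero by the argument above. Extend it by $0$. Then $\calL^*\phi+\la\phi$ is the sum of a nonnegative measure on $\{|x|\le\rho\}$ and a positive surface measure at the zero. Normalizing $\phi$ gives the claim.

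(c) By (a) and Theorem \ref{th1}(a), $R(M)=\iy$ implies $1/M\le C$. Also, $\phi_M$ depends continuously on $M>0$ and its first zero is transversal, so the set $\{M:R(M)<\iy\}$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(a) and (c)]
\emph{Step 1: Starting the comparison.} There is $C_0$ such that $h(1)\le C_0$ for every $\mu$. Let $g_0=C_01_B$, where $B$ is the centered ball of measure $1/C_0$. Then $I_k(u(1))\ge\min(k/C_0,1)=I_k(g_0)$. Proposition \ref{prop:comp} with $g(t)=P^*_{t-1}g_0$ gives $\calE(u(2),P_1^*g_0)=0$. The function $P_1^*g_0$ is rearranged and has unbounded support, so it is bounded away from zero on bounded sets. Consequently, for every bounded, compactly supported $\phi\ge0$ there is $\theta_0>0$, independent of $\mu$, with
\begin{equation}\label{start}
\calE(u(2),\theta_0\phi)=0.
\end{equation}

\emph{Step 2: Stationary barriers.} Suppose $R(M)<\iy$, and take $\phi,\la$ from Lemma \ref{lem:prof}(b). Let
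\[
g(t)=\min\big(\theta_0e^{(1-\la)(t-2)},1\big)\phi,\qquad t\ge2.
\]
Then $\pl_tg\le\calL^*g+g$, so $g(t+\del)\le S_\del g(t)$ by \eqref{FK} with $n=0$. By Proposition \ref{prop:comp}, $\sup_\mu h(t)<1/M$ for all large $t$.

This applies to every $M<M_*$, so $\limsup_t\sup_\mu h(t)\le1/M_*$. If $M_*=\iy$, there is thus no stationary solution. If $M_*<\iy$, then $u_*$ is a stationary solution of height $1/M_*$, which gives equality. It also rules out $R(M)<\iy$ for $M>M_*$. Hence $\phi_M/M$ is stationary for all $M\ge M_*$.

\emph{Step 3: Strong drift.} Suppose that $\tilde a(r):=a(r)-(d-1)/r\ge2$ for $r\ge\rho>0$, and let $M=|\calB_\rho|+F(\rho)$. By \eqref{Zeq}, $\zeta=-Z'/Z$ solves $\zeta'=\zeta^2-\tilde a\zeta+1$, with $\zeta(\rho)=1/a(\rho)\le1/2$. Such a solution stays in $(0,1]$. Hence $Z>0$ and $Z'<0$ for all $r\ge\rho$, so $\phi_M>0$ and $M_*<\iy$.

\emph{Step 4: Moving barriers.} Suppose $0<c<2-\limsup a$. Choose $r_0>0$, $\la<1$ and $\kap$ with
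\[
a(r)+\frac{d-1}r+c\le\kap<2\sqrt\la,\qquad r\ge r_0.
\]
Let $\Phi=1$ on $(-\iy,0]$. On the positive axis let $\Phi$ solve $\Phi''+\kap\Phi'+\la\Phi=0$, with $\Phi(0)=1$ and $\Phi'(0)=0$, up to its first zero, and let it vanish afterwards. The zero exists because $\kap^2<4\la$, and $\Phi$ is nonincreasing. Put $\phi^t(x)=\Phi(|x|-r_0-ct)$. Since $m\ge0$ and $\Phi'\le0$, we have $\pl_t\phi^t\le\calL^*\phi^t+\la\phi^t$. With $\theta_0$ given by \eqref{start} for $\phi^2$, Proposition \ref{prop:comp} applies to
\[
g(t)=\min\big(\theta_0e^{(1-\la)(t-2)},\,1/|\phi^t|_1\big)\phi^t,\qquad t\ge2.
\]
For large $t$ this has unit mass, and so
\begin{equation}\label{spread}
h(t)\le1/|\calB_{ct}|.
\end{equation}
In particular there is no stationary solution and $M_*=\iy$. Part (a) is proved.

For (c), let $V(x)=\exp\sqrt{1+|x|^2}$ and $\eta>0$. Then $\calL V+V\le(2-a_\iy+\eta)V+C$. We may test the equation with $V$, by a cutoff, because $u(t)\le S_t\mu$ has a finite $V$-moment. Since $|u(t)|_1=1$, this gives $\lan V,u(t)\ran\le Ce^{(2-a_\iy+\eta)t}$. So the mass of $u(t)$ outside $\calB_{(2-a_\iy+2\eta)t}$ tends to $0$. The probability densities $t^du(tx,t)$ thus concentrate on $\calB_{2-a_\iy}$. By \eqref{spread} their suprema are at most $(1+o(1))/|\calB_{2-a_\iy}|$. This forces convergence in $L^1$ to the uniform density.
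\end{proof}

\section{From PDE to equilibrium}\label{sec5}

In this section we prove Theorem \ref{th2}(b) and Theorem \ref{th3}. Assumption \ref{a2} is in force and $M_*<\iy$. Both theorems rest on the following estimate.

\begin{proposition}\label{prop:key}
For every $\eta>0$ there are $T>0$ and $\rho>\rho_*$ such that every solution satisfies
\[
|u(T+t)-u_*|_1\le4\eta+2e^t\,\PP_{u(T)}(\tau_\rho>t),\qquad t>0.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{th2}(a) there is $T$ such that $h(t)\le(1+\eta)/M_*$ for all $t\ge T$ and all $\mu$. Choose $\rho>\rho_*$ so that $(1+2\eta)u_*\ge(1+\eta)/M_*$ on $O=\calB_\rho$. Then $w(t)=u(T+t)-(1+2\eta)u_*$ is nonpositive on $O$. It solves the linear equation with source $(1+2\eta)\beta_*-\beta_{T+t}$. By \eqref{FK},
\[
w(t)\le S^n_tu(T)+(1+2\eta)\int_0^tS^n_s\beta_*\,ds.
\]
Since $O$ is open and $X$ is continuous, the mass of $S^n_t\nu$ tends to $e^t\PP_\nu(\tau_\rho>t)$ as $n\to\iy$. For $\nu=\beta_*$ this limit is $0$. Hence $|w(t)^+|_1\le e^t\PP_{u(T)}(\tau_\rho>t)$. Finally, $u(T+t)$ and $u_*$ have the same mass, so
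\[
|u(T+t)-u_*|_1=2|(u(T+t)-u_*)^+|_1\le4\eta+2|w(t)^+|_1.\qedhere
\]
\end{proof}

Fix $\rho>\rho_*$ and write $\tau=\tau_\rho$. Let $\Psi_t(|x|)=\E_x[e^\tau;\tau>t]$, which bounds $e^t\PP_x(\tau>t)$. It is nondecreasing in $|x|$, by symmetry and the strong Markov property. The next lemma expresses the minimality of $u_*$.

\begin{lemma}\label{lem:min}
One has $\E_xe^\tau\le Ce^{C|x|}$ and $e^t\PP_{u_*}(\tau>t)\to0$ as $t\to\iy$. If $\liminf a>2$, then $\E_xe^\tau\le Ce^{|x|}$.
\end{lemma}

\begin{proof}
The diffusion $X$ is reversible with respect to $\pi(x)=\exp(-\int_0^{|x|}a)$. Let $g_M=\phi_M/\pi$ and $g=g_{M_*}$. By \eqref{ode}, $s_dr^{d-1}\pi g_M'=Z$. Therefore $g_M$ is $C^2$ and solves $\calL g_M+g_M=0$ for $r>\rho(M)$, and $g$ is increasing there. For $|x|\ge\rho$, the process $e^{t\wedge\tau}g(X_{t\wedge\tau})$ is a positive local martingale. Hence
\[
g(\rho)\,\E_xe^\tau\le g(x)\le e^{|b|_\iy|x|},
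\]
which proves the first bound.

As $M\uparrow M_*$, we have $g_M\to g$ locally uniformly and $R(M)\to\iy$, while $R(M)<\iy$. Stop the local martingale $e^tg_M(X_t)$ on leaving $\{\rho\le|x|<R(M)\}$. The stopped process is dominated by $Ce^\tau$, and $g_M$ vanishes on the outer sphere. So $g_M(x)\le g_M(\rho)\E_xe^\tau$. Letting $M\uparrow M_*$, we conclude that
\[
g(x)=g(\rho)\,\E_xe^\tau,\qquad|x|\ge\rho.
\]
By the symmetry of the killed semigroup and the Markov property,
\[
e^t\int\pi g\,\PP_x(\tau>t)\,dx=\int\pi\,e^t\,\E_x[g(X_t);\tau>t]\,dx=g(\rho)\int\pi(x)\Psi_t(|x|)\,dx.
\]
The left side is $M_*e^t\PP_{u_*}(\tau>t)$. The right side tends to $0$ by dominated convergence, since $g(\rho)\pi\Psi_t\le\phi_{M_*}$.

If $\liminf a>2$, then $(\calL+1)e^{|x|}\le0$ outside some ball $\calB_R$ with $R>\rho$. Thus $\E_xe^{\tau_R}\le e^{|x|-R}$ for $|x|\ge R$, and the last claim follows from the strong Markov property.
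\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(b)]
The three sufficient conditions for \eqref{light} follow from Lemma \ref{lem:min} and dominated convergence. We also use the following consequence of the lemma. The oscillation of $X$ on $[0,T]$ is at most $Y=|b|_\iy T+2\sqrt2\sup_{s\le T}|W_s|$, which has all exponential moments. Therefore
\begin{equation}\label{local}
\lim_{t\to\iy}\E\,\Psi_t(R+Y)=0\qquad\text{for all }R,T.
\end{equation}

Assume \eqref{light}, and take $T,\rho$ from Proposition \ref{prop:key}. We have $u(T)\le S_T\mu$. A path that avoids $\calB_\rho$ during $[T,T+t]$ either avoids it during $[0,T+t]$ or visits it before time $T$. Hence
\[
e^t\PP_{u(T)}(\tau>t)\le e^{T+t}\PP_\mu(\tau\ge T+t)+e^T\,\E\,\Psi_t(\rho+Y)\to0.
\]
So $u(t)\to u_*$ in $L^1$. The uniform H\"older bound makes the convergence uniform.

Conversely, suppose that $\mu\in C_0$ and $u(t)\to u_*$ in $L^1$, hence uniformly. Fix $\rho>\rho_*$ and $\eta\in(0,1)$, and let $O=\calB_\rho$. There is $T$ such that, for all $t\ge0$, $K_{T+t}\subset O$ and $w(t):=u(T+t)-(1-\eta)u_*\ge0$ on $O$. By \eqref{FK},
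\[
w(t)\ge S^n_tu(T)-S^n_tu_*-\int_0^tS^n_{t-s}\beta_{T+s}\,ds.
\]
Integrate in $x$ and let $n\to\iy$. This gives $\eta\ge e^t\PP_{u(T)}(\tau>t)-e^t\PP_{u_*}(\tau>t)$, and the last term tends to $0$ by Lemma \ref{lem:min}.

The Gaussian bound and $u(s)\le S_s\mu$ show that the $u(s)$, $s\le T$, are tight and tend to $0$ at infinity uniformly. So $h$ is bounded below on $(0,T]$, and the sets $K_s$, $s\le T$, lie in one ball $\calB_R$. By \eqref{duh},
\[
e^{T+t}\PP_\mu(\tau>T+t)\le e^t\PP_{S_T\mu}(\tau>t)\le e^t\PP_{u(T)}(\tau>t)+e^T\,\E\,\Psi_t(R+Y).
\]
By \eqref{local}, the upper limit of the left side is at most $\eta$. As $\eta$ is arbitrary, \eqref{light} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Under Assumption \ref{a3}(i), $\liminf a\ge2+c$. So $M_*<\iy$ in both cases.

\emph{Step 1: The mean.} Start the particles independently and uniformly on $\calS_\eps\cap\calB_R$, and let $f(t)$ be the density of $\E\xi^{\eps,N}_t$. From the transition rates,
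\[
\dot f(x,t)=(\calL^*_\eps f+f)(x,t)-\eps^{-d}\,\PP(\sigma(\xi^{\eps,N}_t)=x)\le(\calL^*_\eps f+f)(x,t).
\]

In case (i), let $V(x)=\exp\sqrt{1+|x|^2}$. Taylor expansion gives $\calL_\eps V+V\le-\frac c2V+C$ for small $\eps$. Since $|f(t)|_1=1$, Gronwall's lemma gives $\lan V,f(t)\ran\le C$, uniformly in $t$, $N$ and $\eps$.

In case (ii), Lemma \ref{lem:grid}(a) gives $f\le C$. Choose $C'$, independent of $\eps$, with $C'y_\eps\ge C$ on $\calS_\eps\cap\calB_R$. The function $Y=f-C'y_\eps$ is nonpositive at time $0$, and on $\calB_R$ at all times. Elsewhere it satisfies $\dot Y\le\calL^*_\eps Y+Y$. The operator $\calL^*_\eps$ is bounded with nonnegative off-diagonal entries, so Gronwall's lemma gives $|Y^+|_\iy=0$. Thus $f(t)\le Cu_*$ on $\calS_\eps$, uniformly in $t$, $N$ and $\eps$.

The chain $\xi^{\eps,N}$ is irreducible on a countable set. In both cases its laws are tight on this set, because some particle lies outside $\calB_r$ with probability at most $N\E\xi^{\eps,N}_t(\calB_r^c)$. So the chain is positive recurrent, and the mean of its invariant law $\Pi^{\eps,N}$ obeys the same bound as $f$. In particular, the laws $\Pi^{\eps,N}$ form a tight family on $\calM_1$.

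\emph{Step 2: Invariance of the limits.} Let $\Pi^\eps$ be a limit point of $\Pi^{\eps,N}$ as $N\to\iy$, and let $\Pi$ be a limit point of such laws as $\eps\to0$. The convergence to \eqref{grid} holds along every convergent sequence of initial configurations. Hence, by the Skorohod representation, $\Pi^\eps$ is invariant under the flow of \eqref{grid}. In the same way, Proposition \ref{prop:limit} and uniqueness show that $\Pi$ is invariant under the flow of \eqref{pde}. By Step 1, the mean $\bar\mu=\int\mu\,\Pi(d\mu)$ satisfies $\lan V,\bar\mu\ran<\iy$ in case (i) and $\bar\mu\le Cu_*$ in case (ii). In either case $\bar\mu$ satisfies \eqref{light}.

\emph{Step 3: Identification.} Integrate the inequality of Proposition \ref{prop:key} over initial conditions with law $\Pi$. Both $u(T)$ and $u(T+t)$ have law $\Pi$, so
\[
\int\|\mu-u_*\|\,\Pi(d\mu)\le4\eta+2e^t\,\PP_{\bar\mu}(\tau_\rho>t).
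\]
Letting $t\to\iy$ and then $\eta\to0$ gives $\Pi=\del_{u_*}$. Since the limit points were arbitrary, the first convergence follows. For the stationary chain, the law of $\sigma(\xi^{\eps,N}_\iy)$ is $\E\beta^{\eps,N}(\cdot\times[0,1])$. The convergences used in Step 2 include the removal measures, so this law converges to $\beta_*$.
\end{proof}

\section{Time-periodic solutions}\label{sec6}

We now prove Theorem \ref{th4}. The density will have two sharp tops on each half-line. Mass that leaves the inner top reaches the outer one after a delay $T$, and grows on the way. For a suitable $T$ this delayed feedback sustains an oscillation. As long as the tops do not move the equation is linear, so the solution can be written down.

Let $\ell=3/2$. For parameters $c,T>0$, put $x_1=c$, $x_2=x_1+\ell$ and $x_3=x_2+cT$. Let $b$ be odd and equal to
\[
\tfrac52,\quad0,\quad c,\quad-\tfrac52\qquad\text{on}\qquad(0,x_1),\quad(x_1,x_2),\quad(x_2,x_3),\quad(x_3,\iy),
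\]
respectively. For $\om\ge0$ let
\[
s=\sqrt{1-i\om},\qquad\kap=\tfrac54+\sqrt{\tfrac9{16}+i\om},\qquad\kap'=\tfrac52-\kap,\qquad\la_\pm=\tfrac12\big(c\pm\sqrt{c^2-4s^2}\big),
\]
with principal square roots. Then $\kap\kap'=s^2$, $\re\kap\ge2$ and $\sin s\ell\ne0$. Define an even function $\psi=\psi_\om$ by
\[
\psi(x)=\begin{cases}
(\kap e^{\kap x}-\kap'e^{\kap'x})/(\kap e^{\kap c}-\kap'e^{\kap'c})&0\le x\le x_1,\\
\big(\sin s(x_2-x)+\psi(x_2)\sin s(x-x_1)\big)/\sin s\ell&x_1\le x\le x_2,\\
Ae^{\la_-(x-x_2)}+A'e^{\la_+(x-x_3)}&x_2\le x\le x_3,\\
e^{-\kap(x-x_3)}&x\ge x_3.
\end{cases}
\]
On each interval $\calL^*\psi+s^2\psi=0$, and the flux $j=b\psi-\psi'$ vanishes at $0$. We choose $A,A'$ so that $\psi(x_3)=1$ and $j$ is continuous at $x_2$. With $\psi(x_2)=A+A'e^{-\la_+cT}$, these conditions read
\[
Ae^{\la_-cT}+A'=1,\qquad A\la_++A'\la_-e^{-\la_+cT}=s\big(1-\psi(x_2)\cos s\ell\big)/\sin s\ell.
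\]

All limits as $c\to\iy$ below are locally uniform in $(\om,T)\in[0,\iy)\times(0,\iy)$. We have $\la_+/c\to1$ and $c\la_-\to s^2$. So for large $c$ the system has a unique solution, continuous in $(\om,T)$, with $cA\to s/\sin s\ell$ and $A'\to1$. Moreover,
\[
\calL^*\psi_\om+s^2\psi_\om=\Gamma_\om:=\gamma_1(\del_{x_1}+\del_{-x_1})+\gamma_3(\del_{x_3}+\del_{-x_3}),\qquad\gamma_k=j(x_k-)-j(x_k+),
\]
and direct computation gives
\[
\gamma_1\to\frac{s^2}\kap-s\cot s\ell,\qquad\gamma_3\to\frac{s^2}\kap+\frac{se^{s^2T}}{\sin s\ell}.
\]
Integrating the equation gives $s^2\int\psi_\om=2(\gamma_1+\gamma_3)$.

\begin{lemma}\label{lem:hopf}
There is a compact set $J\subset(0,\iy)^2$ such that for every large $c$ there is $(\om,T)\in J$ with $\gamma_1+\gamma_3=0$.
\end{lemma}

\begin{proof}
As $c\to\iy$,
\[
(\gamma_1+\gamma_3)\frac{\sin s\ell}s\to e^{s^2T}-Q(\om),\qquad Q=\cos s\ell-\frac{2s}\kap\sin s\ell.
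\]
As $\om\to\iy$, we have $is\sim\sqrt\om\,e^{i\pi/4}$ and $s/\kap\to-i$, so $Q\sim\frac32e^{is\ell}$. Thus $Q=e^P$ for large $\om$, where $P$ is continuous and both $\re P$ and $\im P$ tend to $+\iy$. Let $\Theta=\om\re P+\im P$. Choose large $\om_1<\om_2$ and an integer $n$ with $\Theta(\om_1)<2\pi n<\Theta(\om_2)$.

Write $T=\re P(\om)+\theta$, and consider the rectangle $\om\in[\om_1,\om_2]$, $|\theta|\le\theta_0$. Then $e^{s^2T}/Q=e^\zeta$, where
\[
\zeta(\om,\theta)=\theta-i\big(\Theta(\om)-2\pi n+\om\theta\big).
\]
For small $\theta_0$, the real part of $\zeta$ has strictly opposite signs on the sides $\theta=\pm\theta_0$, and its imaginary part has strictly opposite signs on the sides $\om=\om_1,\om_2$. The equation $\gamma_1+\gamma_3=0$ has the form $e^\zeta=1+\varrho_c$, with $\varrho_c$ continuous and tending to $0$ uniformly on the rectangle. By the Poincar\'e--Miranda theorem, $\zeta-\log(1+\varrho_c)$ has a zero for every large $c$.
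\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Take $c$ large and $(\om,T)$ as in Lemma \ref{lem:hopf}, so that $\int\psi_\om=0$ and $\Gamma_\om$ has total mass $0$. Consider also $\psi_0$, for the same $c$ and $T$. Here $s=1$ and $\kap=2$. Since $0<\cot(3/2)<1/2$, all four atoms of $\Gamma_0$ are positive, and its total mass is $\int\psi_0$.

The function $\psi_0$ is positive. Its derivative is positive on $[0,x_1]$ and $[x_2,x_3]$, and negative on $[x_1,x_2]$ and $[x_3,\iy)$, one-sided derivatives at the endpoints included. Both $\psi_0$ and $\psi_\om$ equal $1$ at $\pm x_1$ and $\pm x_3$. Together with $\re\kap\ge2$, this gives
\[
|\psi_\om|\le C\psi_0,\qquad|1-\psi_\om|\le C(1-\psi_0).
\]
For small $\del>0$ set
\[
u(t)=\frac{\psi_0+\del\re(e^{i\om t}\psi_\om)}{|\psi_0|_1},\qquad\beta_t=\frac{\Gamma_0+\del\re(e^{i\om t}\Gamma_\om)}{|\psi_0|_1}.
\]
Then $u(t)$ is a probability density with argmax set $\{\pm x_1,\pm x_3\}$, and $\beta_t$ is a probability measure on this set. Since $s^2=1-i\om$, we have $\pl_tu=\calL^*u+u-\beta$. The height is $(1+\del\cos\om t)/|\psi_0|_1$, and $u\le Ce^{-2|x|}$.
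\end{proof}

\section{The argmax sets}\label{sec7}

In this section we prove Theorem \ref{th5}. The drift is only assumed to be bounded and measurable. The first step reduces the problem to an elliptic one.

\begin{lemma}\label{lem:lip}
For $t\ge t_1$ and $0<\del\le1$, one has $|u(t+\del)-u(t)|_\iy\le C\del$.
\end{lemma}

\begin{proof}
We use Moser's iteration \cite{Moser}. The function $w=u(\cdot+\del)-u$ is a difference of two solutions. For $p\ge2$, Lemma \ref{lem:energy} with $\Phi(w)=|w|^p$ shows that $y=|w|^{p/2}$ satisfies
\[
|y(s')|_2^2+\int_s^{s'}|\nabla y|_2^2\le|y(s)|_2^2+Cp^2\int_s^{s'}|y|_2^2,\qquad0<s<s'.
\]
Let $\chi=1+2/d$, $p_j=2\chi^j$, $\theta=(t_1\wedge1)/4$ and $Q_j=\R^d\times(t-\theta-2^{-j}\theta,t)$. Average over $s$ and apply the Gagliardo--Nirenberg inequality $|y|_{2\chi}^{2\chi}\le C|\nabla y|_2^2|y|_2^{4/d}$. This gives
\[
\|w\|_{L^{p_{j+1}}(Q_{j+1})}\le C^{(j+1)/p_j}\|w\|_{L^{p_j}(Q_j)}.
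\]
Iterating, $|w(t)|_\iy\le C\|w\|_{L^2(Q_0)}$. The right side is at most $C\del$, by the $L^2$ bound on $\pl_tu$ inherited from Lemma \ref{lem:grid}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
By Lemmas \ref{lem:energy} and \ref{lem:lip}, for a.e.\ $t\ge t_1$ the function $y=h(t)-u(t)\ge0$ belongs to $H^1_{\rm loc}$ and satisfies
\begin{equation}\label{ell}
\beta_t=-\Delta y-\nabla\cdot(bu)+f,\qquad f=u-\pl_tu,\quad|f|_\iy\le C.
\end{equation}
We prove the bounds on $\beta_t$ for these $t$. The statements about \emph{every} $t$ then follow by approximation. Indeed, let good times $t_n$ decrease to $t$. Since $u\in C((0,\iy),C_0)$, the sets $K_{t_n}$ eventually lie in any neighborhood of the compact set $K_t$. So a subsequence of $\beta_{t_n}$ converges to a probability measure on $K_t$ that obeys the same bounds.

(a) Since $bu=hb-by$, \eqref{ell} gives $\beta_t\le-\nabla\cdot(\nabla y-by)+hm+f$. Let $0\le\ph\in C_c^\iy$ and $\chi_\kap=(1-y/\kap)^+$. The function $\ph\chi_\kap$ lies in $H^1\cap C_c$, so it is an admissible test function by mollification. As $\chi_\kap=1$ on $K_t$, we obtain
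\[
\lan\ph,\beta_t\ran\le\int\chi_\kap(\nabla y-by)\cdot\nabla\ph+|b|_\iy\int_{\{0<y<\kap\}}\ph|\nabla y|+C\int\ph\,(dm+dx).
\]
Here we dropped the nonpositive term $-\kap^{-1}\int_{\{0<y<\kap\}}\ph|\nabla y|^2$. The first two integrals tend to $0$ as $\kap\to0$, because $\nabla y=0$ a.e.\ on $\{y=0\}$. Thus $\beta_t\le C(dx+m)$, and evaluating on $K_t$ gives $|K_t|+m(K_t)\ge1/C$.

If $b$ is Lipschitz, then $\beta_t$ has a bounded density and \eqref{ell} gives $y\in H^2_{\rm loc}$. Hence $\nabla u=0$ and $\Delta u=0$ a.e.\ on $K_t$. Also $\pl_tu=\dot h$ a.e.\ on $\{u=h\}$, since $h-u$ is Lipschitz in time. The formula for $\beta_t$ follows.

(b) The field $bu(t)$ is bounded and $\alpha$-H\"older, uniformly in $t\ge t_1$. With $G_s$ now the Gaussian heat kernel, this gives $|G_s*\nabla\cdot(bu)|\le Cs^{(\alpha-1)/2}$. Let $x\in K_t$ and $r\le2$. Since $y\ge0$ and $y(x)=0$,
\[
0\le G_{r^2}*y(x)=\int_0^{r^2}G_s*\Delta y(x)\,ds\le-\int_0^{r^2}G_s*\beta_t(x)\,ds+Cr^{1+\alpha}.
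\]
The last integral is at least $C^{-1}r^{2-d}\beta_t(x+\calB_r)$. This proves the bound for balls centered in $K_t$, and doubling the radius extends it to all balls. The dimension bound follows from the mass distribution principle.

For sharpness, let $E$ be a self-similar Cantor set of dimension $\alpha$ and $\gamma_1$ its natural measure, whose distribution function is $\alpha$-H\"older. If $\alpha=0$, take $E=\{0\}$ and $\gamma_1=\del_0$. For $j\ge2$ let $\gamma_j$ be a smooth probability density on $\R$ supported in $[0,1]$. Let $u_j$ be smooth positive probability densities on $\R$, proportional to $e^{-|x|}$ for large $|x|$. Choose them with argmax set $E$ for $j=1$, and $[0,1]$ for $j\ge2$. Put $J_j(x)=\int_{-\iy}^x(u_j-\gamma_j)$, $u=\bigotimes_ju_j$, $\beta_t=\bigotimes_j\gamma_j$, and
\[
b_j(x)=\frac{u_j'(x_j)}{u_j(x_j)}+\frac{J_j(x_j)}{u_j(x_j)}\prod_{i>j}\frac{\gamma_i(x_i)}{u_i(x_i)}.
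\]
This drift is bounded and $\alpha$-H\"older. A telescoping sum gives $\nabla\cdot(bu-\nabla u)=u-\beta_t$. So $(u,\beta)$ is a stationary solution, with argmax set $E\times[0,1]^{d-1}$.
\end{proof}

\appendix

\section{About Assumptions \ref{a1} and \ref{a3}}\label{app}

For any bounded measurable $b$, Assumption \ref{a1} holds if $q_{\eps,i}(x)$ is the average of $\frac12k_i\cdot b$ over the cube centered at $x$. Under Assumption \ref{a2}, $b$ is continuous off the origin, and we may simply take $q_{\eps,i}(x)=\frac12k_i\cdot b(x)$, with $b(0)=0$. Then $b_\eps=b$ on the grid, and Assumption \ref{a3}(i) holds when $\liminf a>2$.

Consider these last rates for the critical drifts $-2\tanh x$ and $-2\operatorname{sign}(x)$. For large $x$, Taylor's formula gives
\[
(\calL^*_\eps u_*+u_*)(x)=\eps^2\Big(\tfrac1{12}u_*''''(x')-\tfrac16(bu_*)'''(x'')\Big),\qquad|x'-x|,\ |x''-x|\le\eps.
\]
In both cases $u_*\sim Ce^{-x}$ and $bu_*\sim-2Ce^{-x}$, along with their derivatives. So the bracket equals $Ce^{-x}(\frac1{12}-\frac13+o(1))$ as $x\to\iy$ and $\eps\to0$. By symmetry, Assumption \ref{a3}(ii) holds with $y_\eps=u_*$.

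Finally, let $b$ be any drift satisfying Assumption \ref{a2} with $M_*<\iy$. Since $Z\ge0$ and $\phi_{M_*}'\le0$, \eqref{ode} gives $|\nabla u_*|\le|b|_\iy u_*$. The flux $J=bu_*-\nabla u_*$ thus satisfies $|J|\le Cu_*$, and $\nabla\cdot J=u_*-\beta_*$. Let $y_\eps(x)$ be the average of $u_*$ over the cube centered at $x$; it is comparable to $u_*(x)$. For $j\le d$ and $x'=x+\eps e_j$, let $\bar J$ be the average of $J\cdot e_j$ over the face common to the two cubes, and define
\[
q_{\eps,j}(x)=-q_{\eps,j+d}(x')=\frac{\bar J+\eps^{-1}(y_\eps(x')-y_\eps(x))}{y_\eps(x)+y_\eps(x')}.
\]
These are uniformly bounded. Since $u_*$ is $C^1$ off the origin, $b_\eps\to b$ there, so Assumption \ref{a1} holds. The discrete flux $\eps\big(r_{\eps,j}(x)y_\eps(x)-r_{\eps,j+d}(x')y_\eps(x')\big)$ equals $\bar J$. By the divergence theorem, $\calL^*_\eps y_\eps+y_\eps$ is therefore the cube average of $\beta_*$. It vanishes outside a fixed ball, so Assumption \ref{a3}(ii) holds.

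\end{document}
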